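\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{dummy}{anything}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{corc}{Corollary C}
\newtheorem*{cord}{Corollary D}
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{proposition}[dummy]{Proposition}
\newtheorem{condition}{Condition}
\theoremstyle{definition}
\newtheorem{definition}[dummy]{Definition}
\newtheorem{remark}[dummy]{Remark}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bH}{\mathbb H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bd}{\partial}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\rank}{rank}

\begin{document}

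\title[$6$-manifolds with surface fundamental group]{Recognizing $6$-manifolds with the fundamental group of a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a closed oriented surface of positive genus. We classify closed oriented $6$-manifolds with fundamental group $\pi_1(F)$, smoothly and topologically, whenever $\pi_2$ has no non-zero finite submodule. The invariants are a twisted spin bordism class and the symmetric chain complex of the universal covering. We also show that a closed oriented $6$-manifold with this fundamental group fibres topologically over $F$, with simply connected fibre, exactly when $\pi_2$ and $\pi_3$ are finitely generated, and we classify the fibred manifolds for every monodromy. The theorem of Hambleton and Kreck on products is a special case.
\end{abstract}

\maketitle

\section{Introduction}

The work of Wall \cite{wall6}, Jupp \cite{jupp} and \v{Z}ubr \cite{zubr} describes all closed simply connected $6$-manifolds. When the fundamental group is $\pi=\pi_1(F)$, for a closed oriented surface $F$ of genus $\geq 1$, two special families have been treated. Kreck and L\"uck \cite{KL} showed that a spin manifold $N$ with $\pi_2(N)=0$ is determined up to homeomorphism by the intersection form on $H_3(\wt N)$. Hambleton and Kreck \cite{HK} characterized the products $M\times F$ with $M$ a simply connected $4$-manifold. They assume that $\pi$ acts trivially on $\pi_2(N)$, and that the cohomology ring and characteristic classes of $N$ are those of a product.

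Here we take up the general question: when are two closed oriented $6$-manifolds $N$ and $N'$ with fundamental group $\pi$ diffeomorphic, and which of them fibre over $F$? Unless a category is named, the manifolds may be all smooth or all topological. In the second case ``diffeomorphism'' means homeomorphism. We put $\Lambda=\bZ\pi$ and begin with three necessary conditions.

\begin{condition}\label{one}
There are a space $P$ whose only non-trivial homotopy groups are $\pi_1(P)=\pi$ and $\pi_2(P)=H$, a class $w\in H^2(P;\bZ/2)$, and $3$-connected maps $c\colon N\to P$ and $c'\colon N'\to P$ with $c^*w=w_2(N)$ and $c'^*w=w_2(N')$.
\end{condition}

Since $H^3(\pi;H)=0$, the space $P$ is determined by the $\Lambda$-module $H$. It fibres over $F$ with fibre $K=K(H,2)$, and we write $u\colon N\to F$ for the composite. We call $c$ a \emph{marking}. A diffeomorphism $f\colon N\to N'$ is \emph{marked} if it preserves orientation and $c'\circ f\simeq c$. A marking and a $w$-twisted spin structure give an element of the twisted spin bordism group $\Omega_6(P,w)$.

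\begin{condition}\label{two}
For some choice of twisted spin structures, $[N,c]=[N',c']$ in $\Omega_6(P,w)$.
\end{condition}

Let $C(N)$ be the $\Lambda$-chain complex of the universal covering. Poincar\'e duality gives it the symmetric structure $\varphi_N\in Q^6(C(N))$ of Mishchenko and Ranicki \cite{ranicki}. This is the chain level version of the skew-hermitian intersection form $\lambda_N$ on $A(N):=H_3(\wt N)$.

\begin{condition}\label{three}
There is a chain homotopy equivalence $h\colon C(N)\to C(N')$ which carries $\varphi_N$ to $\varphi_{N'}$, induces the identity on $H_0=\bZ$, and satisfies $h^*\circ c'^*=c^*$ on $H^2(P;H)$.
\end{condition}

Let $\Sigma\subset N$ be the preimage of a regular value of $u$. This closed $4$-manifold maps to $K$. If $H$ is finitely generated as an abelian group, we obtain a form
$$I(N)(x,y)=\la x\cup y,[\Sigma]\ra\quad\text{on}\quad V:=H^2(K)=\Hom(H,\bZ).$$
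For the trivial action it is the form used in \cite{HK}. Both $I(N)$ and $\sign\Sigma$ depend only on the bordism class.

\begin{thma}
Let $N$ and $N'$ be closed oriented $6$-manifolds, marked as in Condition \textup{\ref{one}}.
\begin{enumerate}
\item Suppose that $H$ has no non-zero finite $\Lambda$-submodule, for example that $H$ is torsion-free. Then there is a marked diffeomorphism $N\to N'$ if and only if Conditions \textup{\ref{two}} and \textup{\ref{three}} hold.
\item For arbitrary $H$ and fixed $N$, the manifolds $N'$ satisfying Conditions \textup{\ref{two}} and \textup{\ref{three}} form at most $|\Tor^{\bZ}(H,H)^\pi|$ marked diffeomorphism classes.
\item If $H$ is free abelian of finite rank and $I(N)$ is unimodular, then in \textup{(1)} one may replace Condition \textup{\ref{three}} by the existence of an isometry $\lambda_N\cong\lambda_{N'}$.
\end{enumerate}
\end{thma}

In part (1) the action of $\pi$ on $H$ is arbitrary, $H$ may have infinite rank, and there is no assumption on $H_3(\wt N)$. Our second result identifies the bundles among these manifolds.

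\begin{thmb}
For a closed oriented $6$-manifold $N$ with fundamental group $\pi$, the following are equivalent.
\begin{enumerate}
\item[(a)] The map $u$ is homotopic to the projection of a topological fibre bundle whose fibre is a closed simply connected $4$-manifold.
\item[(b)] The abelian groups $\pi_2(N)$ and $\pi_3(N)$ are finitely generated.
\item[(c)] The group $\pi_2(N)$ is free abelian of finite rank $r$, the form $I(N)$ is unimodular, and $\chi(N)=(r+2)\chi(F)$.
\end{enumerate}
Call such a manifold \emph{fibred}. If $H$ is free abelian of finite rank, with any action of $\pi$, then a class in $\Omega_6(P,w)$ contains a marked fibred manifold if and only if its form $I$ is unimodular and $\sign\Sigma=\sign I$. This manifold is unique up to marked diffeomorphism.
\end{thmb}

The bordism group in Theorem B is described in Proposition \ref{prop:bordism}. For the trivial action, the invariants become those of Wall and Jupp.

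\begin{corc}
Let $N$ and $N'$ be smooth. Suppose that their second homotopy groups are free abelian of finite rank with trivial action, and that $I(N)$ is unimodular. Let $\phi\colon H^2(N')\to H^2(N)$ be an isomorphism taking $u'^*[F]$ to $u^*[F]$. There is an orientation preserving diffeomorphism $f$ with $u'f\simeq u$ and $f^*=\phi$ if and only if $\lambda_N\cong\lambda_{N'}$ and $\phi$ preserves the cubic form, the class $w_2$ and the linear form $p_1$.
\end{corc}

\begin{proof}
Necessity is clear. For the converse, we have $P=K\times F$, and we can choose markings with $c^*=\phi\circ c'^*$. Since $\phi$ preserves $w_2$, Condition \ref{one} holds. By Proposition \ref{prop:bordism} the group $\Omega_6(P,w)$ is torsion-free. Rationally it is $H_6(P;\bQ)\oplus H_2(P;\bQ)$, detected by the fundamental class and the dual of $p_1$. Products of three classes of degree two span $H^6(P;\bQ)$, so Condition \ref{two} holds. Now apply Theorem A(3).
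\end{proof}

A fibred manifold has $A(N)=0$, and then the condition on $\lambda$ is empty. Taking $N'=M\times F$ we recover \cite[Theorem A]{HK}. In fact its two signature hypotheses can be dropped, and the cohomology ring is needed only through the cubic form.

\begin{cord}
A smooth $N$ is diffeomorphic to a product $M\times F$, with $M$ a closed simply connected topological $4$-manifold, if and only if it satisfies \textup{(c)}, the action on $\pi_2(N)$ is trivial, and $u^*[F]$ has a complement $V'\subset H^2(N)$ on which the cubic form and $p_1$ vanish and whose reduction mod $2$ contains $w_2(N)$.
\end{cord}

\begin{proof}
Products have these properties. Conversely, let $M$ be the fibre provided by Theorem B. Its Kirby--Siebenmann invariant is the restriction of that of $N$, so $M\times F$ is smoothable \cite{KS}. Also $\la p_1(N)\cup u^*[F],[N]\ra=3\sign M$. Restriction identifies $V'$ with $H^2(M)$, and the resulting isomorphism $H^2(M\times F)\to H^2(N)$ satisfies the conditions of Corollary C.
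\end{proof}

\begin{remark}
The bundle in Theorem B cannot always be smooth, even if $N$ is. If $M$ has intersection form $E_8\oplus E_8$, then $M\times F$ is smoothable, but a smooth fibre would contradict Donaldson's theorem \cite{donaldson}. For approximate fibrations over aspherical manifolds see Farrell, L\"uck and Steimle \cite{FLS}, and for fibering over tori in high dimensions see Qin and Su \cite{QS}.
\end{remark}

\begin{remark}
We do not know whether the hypothesis on $H$ in Theorem A(1) can be removed. Without it we obtain only the bound in (2), which is finite if, for instance, the torsion subgroup of $H$ is finite.
\end{remark}

\begin{remark}
We start from Kreck's stable classification \cite{kreck}, so Theorem A is a cancellation result. It is in the spirit of Crowley's Q-form conjecture, which Nagy \cite{nagy} proved for simply connected $4k$-manifolds under a freeness assumption. The relation between cancellation and automorphisms of singular forms was developed by Crowley and Sixt \cite{CS}. The main new step here is Proposition \ref{prop:chain}, which reads off the required information from the symmetric complex.
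\end{remark}

\section{The normal $2$-type and the symmetric complex}\label{sec:two}

We use the following facts about $\pi$ and $\Lambda$.
\begin{itemize}
\item The ring $\Lambda$ has global dimension $3$, and a square matrix over $\Lambda$ with a one-sided inverse is invertible \cite{kaplansky}.
\item $Wh(\pi)=0$ and $\wt K_0(\Lambda)=0$ \cite{waldhausen}.
\item $L_7(\Lambda)\cong H_1(\pi;\bZ/2)$ is generated by the images of $L_7(\bZ[\bZ])\cong L_6(\bZ)=\bZ/2$ under homomorphisms $\bZ\to\pi$ \cite[Theorem 18]{cappell}.
\item Since $\pi$ has no element of order two, every skew-hermitian matrix over $\Lambda$ has the form $R-R^*$.
\end{itemize}
Handle theory, transversality and surgery are available in the topological category by \cite{KS} and \cite{FQ}.

Let $B\to BSO$ be the pullback of $w\colon P\to K(\bZ/2,2)$ along $w_2$. In the topological case use $BSTOP$. A twisted spin structure is a lift of the normal Gauss map to $B$ which covers $c$. For a marking $c$ such a lift is a normal $2$-smoothing in the sense of \cite{kreck}. The fibre of $B\to BSO$ has no homotopy above degree $2$, so $B$-structures extend over $4$-handles. We mark $N\#k(S^3\times S^3)$ by collapsing it onto $N$.

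\begin{theorem}[Kreck {\cite[Theorem 2]{kreck}}]\label{thm:kreck}
If Condition \textup{\ref{two}} holds, there is a marked diffeomorphism $N\#k(S^3\times S^3)\to N'\#k'(S^3\times S^3)$ for some $k$ and $k'$.
\end{theorem}

Modules are right modules, and $E\otimes E'$ without a subscript means $(E\otimes_\bZ E')_\pi$. For a bounded complex $C$ of projectives, let $t$ be the interchange on $C\otimes C$, with the usual sign. Let $W$ be the standard free resolution of $\bZ$ over $\bZ[\bZ/2]$, and put
$$W^\%C=\Hom_{\bZ[\bZ/2]}(W,C\otimes C),\qquad Q^n(C)=H_n(W^\%C).$$
An $n$-cycle has components $\varphi_s\in(C\otimes C)_{n+s}$ for $s\ge0$. A chain map $g$ induces $g^\%$, and homotopic maps induce the same map on $Q^n$. Poincar\'e duality says that, for every bounded projective complex $E$, the map
\begin{equation}\label{eq:PD}
[C(N),E]\to H_6(E\otimes C(N)),\qquad g\mapsto(g\otimes1)\varphi_0,
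\end{equation}
is bijective. We take $\lambda$ linear in the second variable. Its sign is fixed so that the map $C(N)\to\Lambda[3]$ corresponding to $1\otimes b$ induces $y\mapsto\lambda(b,y)$ on $A(N)$.

Let $T$ be a bounded projective resolution of $\bZ\oplus H[2]$. Since $H^3(\pi;H)=0$, we can choose $\iota\in H^2(P;H)$ restricting to the identity of $H$. For a marked manifold, the augmentation and $c^*\iota$ define
$$p\colon C(N)\to T,$$
which is an isomorphism on homology in degrees $\le2$. The map $h$ of Condition \ref{three} satisfies $p'h\simeq p$.

\begin{lemma}\label{lem:Q7}
The group $Q^7(T)$ embeds in $\Tor^\bZ(H,H)^\pi$. The latter vanishes if $H$ has no non-zero finite submodule.
\end{lemma}

\begin{proof}
We have $H_j(T\otimes T)=0$ for $j>7$, so $Q^7(T)$ embeds in
$$H_7(T\otimes T)=\Tor_3^\Lambda(H,H)=H_2(\pi;\Tor^\bZ(H,H))\cong\Tor^\bZ(H,H)^\pi.$$
If this group is non-zero, it has an element of prime order $\ell$. Since $\Tor^\bZ$ is left exact in both variables, this element is an invariant tensor in ${}_\ell H\otimes_{\bZ/\ell}{}_\ell H$, where ${}_\ell H$ is the subgroup killed by $\ell$. The smallest subspace $S$ such that the tensor lies in $S\otimes_{\bZ/\ell}{}_\ell H$ is finite, non-zero and invariant.
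\end{proof}

\begin{lemma}\label{lem:fg}
Suppose that $H=\pi_2(N)$ is finitely generated as an abelian group, of rank $r$, and put $A=A(N)$.
\begin{enumerate}
\item If $A$ is finitely generated as an abelian group, then $A=0$, the group $H$ is free, and $I(N)$ is unimodular.
\item If $H$ is free and $I(N)$ is unimodular, then $A$ is finitely generated and stably free over $\Lambda$, the form $\lambda$ is non-singular, and $\chi(N)=(r+2)\chi(F)-\rank A$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a module $G$ which is finitely generated over $\bZ$, duality on $F$ gives $\Ext^j_\Lambda(G,\Lambda)=0$ for $j<2$, $\Ext^2_\Lambda(G,\Lambda)=\Hom(G,\bZ)$ and $\Ext^3_\Lambda(G,\Lambda)=\Ext(G,\bZ)$. For $j\leq 2$ we have $H_{6-j}(\wt N)=H^j(N;\Lambda)=H^j(T;\Lambda)$. Hence $H_4(\wt N)=\bZ$ and the higher homology vanishes.

The homotopy fibre $D$ of $p$ therefore has homology $A$ in degree $3$ and $\bZ$ in degree $4$. It follows that $H^j(D;\Lambda)=\Ext_\Lambda^{j-3}(A,\Lambda)$ for $j\le5$. The cohomology sequence of $D\to C(N)\to T$ gives $\Ext^2_\Lambda(A,\Lambda)=0$ and an exact sequence
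$$0\to A\xrightarrow{\ \lambda\ }A^*\to V\to H\to\Ext^1_\Lambda(A,\Lambda)\to\Ext(H,\bZ)\to0 .$$
The map $V\to H^4(N;\Lambda)=H^4_c(\wt N)\cong H$ is multiplication by the pullback of the generator of $H^2_c(\wt F)$. So it is $x\mapsto\pm x\cap[\Sigma]$, the adjoint of $I(N)$ up to sign.

In case (1) we have $A^*=0$. Hence $A=0$, and $V\to H$ is an isomorphism.

In case (2) we get $A\cong A^*$ and $\Ext^1_\Lambda(A,\Lambda)=0$. In particular $A$ is $\bZ$-torsion-free, so its projective dimension is at most $2$. It has a finite resolution by finitely generated projectives, because $C(N)$ is finite and its other homology modules $\bZ,H,\bZ$ have such resolutions. As $\Ext^j_\Lambda(A,\Lambda)=0$ for all $j>0$, the module $A$ is projective, hence stably free. The three other homology modules contribute $(r+2)\chi(F)$ to $\chi(N)$.
\end{proof}

\section{Surgery on systems of $3$-spheres}\label{sec:three}

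Let $X$ be a marked $6$-manifold and $A=A(X)$. In this section $\cong$ between manifolds denotes marked diffeomorphism.

\begin{definition}
A \emph{system} is a finitely generated free submodule $U\subset A$ such that $\lambda$ vanishes on $U\times U$ and induces a surjection $A\to U^*$. Two systems are \emph{complementary} if $\lambda$ pairs them non-singularly.
\end{definition}

Every system has a complement. Indeed, choose elements $f_j$ dual to a basis $e_i$, write their Gram matrix as $R-R^*$, and replace $f_j$ by $f_j+\sum e_iR_{ij}$.

A basis of a system can be represented by disjoint embeddings of $S^3\times D^3$. To see this, note that $\pi_3(X)\to A$ is onto by the Hurewicz theorem, and that every class in $\pi_3(X)$ is represented by a framed immersion. Wall's self-intersection invariant lies in $\Lambda/\{a+\bar a\}$. Since $\pi$ is torsion-free, $\lambda(e,e)=0$ forces it to lie in the summand $\bZ/2$ generated by $1$. We can change it there by a local double point, keeping the normal bundle trivial because $\pi_2(SO(3))=0$. Then \cite[Theorem 5.2]{wallbook} applies.

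Let $X_U$ be the result of surgery on these spheres. The map to $P$ extends over the trace, uniquely up to homotopy. The existence of duals implies that $\pi_2$ is unchanged, so $X_U$ is marked.

\begin{lemma}\label{lem:complement}
Up to marked diffeomorphism $X_U$ depends only on $U$. If $U\oplus J$ and $U\oplus J'$ are systems and $\lambda$ pairs $J$ and $J'$ non-singularly, then $X_{U\oplus J}\cong X_{U\oplus J'}$.
\end{lemma}

\begin{proof}
Take any spheres representing two complementary systems, and glue the two traces along $X$. The resulting cobordism maps to $P$. It has handles of index $3$ and $4$ only, and the boundary map between them is the intersection matrix. So it is an $h$-cobordism, and a product since $Wh(\pi)=0$. Comparing two choices of spheres for $U$ with one fixed complement proves the first statement.

For the second, choose bases with $\lambda(v_i,v'_j)=\delta_{ij}$. The elements $v_i+v_i'$ span an isotropic module $J''$. The form on $J\oplus J'$ is non-singular, and $U$ has a complement $U'$ orthogonal to $J\oplus J'$. The system $U'\oplus J''$ is complementary to both given systems.
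\end{proof}

Write $\bH^l$ for the hyperbolic summand of $A(X\#l(S^3\times S^3))$, and $J_0\subset\bH^l$ for its standard lagrangian. Surgery on $J_0$ gives back $X$.

\begin{lemma}\label{lem:lagrangian}
For every isometry $\sigma$ of $\bH^l$, surgery on $\sigma J_0$ gives back $X$.
\end{lemma}

\begin{proof}
The augmentation of $\sigma$ lies in $Sp_{2l}(\bZ)$. It is therefore induced by a diffeomorphism of $\#l(S^3\times S^3)$ fixing a disc \cite{kreck79}. Composing with the inverse, we may assume that $\sigma$ augments to the identity. The standard quadratic refinement $\mu(x)\in\Lambda/\{a+\bar a\}$ is determined by $\lambda(x,x)$ and its own augmentation in $\bZ/2$. Hence $\sigma$ now preserves $\mu$ and defines an element $[\sigma]\in L_7(\Lambda)$.

Performing $l$ trivial surgeries on $X$ and then surgery on $\sigma J_0$ is Wall's realization of $[\sigma]$ \cite[Theorem 6.5]{wallbook}. It gives a homotopy equivalence $X'\to X$, compatible with the markings, which represents the action of $[\sigma]$ on the identity in the structure set of $X$.

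This action is trivial. Take an embedded $S^1\times D^6\subset X\times I$, and replace $D^6$ by a punctured $S^3\times S^3$ with its framing of Arf invariant one. The resulting normal map is the identity on the boundary, and the obstructions of such maps generate $L_7(\Lambda)$. So $X'\to X$ is homotopic to a diffeomorphism.
\end{proof}

For any module $L$ with a skew-hermitian form, we make $L\otimes L$ into a ring with involution, without unit, acting on $L$:
\begin{gather*}
(a\otimes b)(a'\otimes b')=a\lambda(b,a')\otimes b',\qquad(a\otimes b)^\dagger=-b\otimes a,\\
(a\otimes b)y=a\lambda(b,y).
\end{gather*}
The operator $\zeta^\dagger$ is adjoint to $\zeta$.

\begin{definition}\label{def:small}
An isometry $\Psi$ of $A$ is \emph{inessential} if there are a finitely generated free module $L$, a map $q\colon L\to A$ and an element $\zeta=\sum a\otimes b\in L\otimes L$ such that
$$\Psi(y)=y+\sum qa\,\lambda(qb,y)\qquad\text{and}\qquad\zeta+\zeta^\dagger+\zeta\zeta^\dagger=0 .$$
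Here $L$ carries the form $q^*\lambda$.
\end{definition}

The proof of the next result uses a diagonal submodule, as in the Whitehead lemma and \cite[Chapter 6]{wallbook}.

\begin{proposition}\label{prop:geometric}
If $\Psi$ is inessential, then $X_{\Psi U}\cong X_U$ for every system $U$.
\end{proposition}

\begin{proof}
Give $E=L\oplus L^*$ the skew-hermitian form $\lambda_E$ which is $-q^*\lambda$ on $L$, zero on $L^*$, and the evaluation pairing between the two. Since $L^*$ has an isotropic complement, we can identify $(E,L^*)$ with $(\bH^l,J_0)$. So $A\oplus E=A(X^+)$, where $X^+=X\#l(S^3\times S^3)$. Put
$$\sigma(y)=y-\sum a\,\lambda_E(b,y),\qquad y\in E .$$
The equation for $\zeta$ gives $\sigma\sigma^\dagger=1$. Hence $\sigma$ is an isometry of $E$ with inverse $\sigma^\dagger$, and both preserve $L$. Let $\Theta=\Psi\oplus\sigma$, and consider the isotropic submodule
$$\Delta=\{(qa,a): a\in L\}\subset A\oplus E .$$
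It pairs non-singularly with $L^*$, and $\Theta\Delta=\Delta$. If $(x,y)\in\Delta^\perp$, then $\lambda_E(b,y)=-\lambda(qb,x)$ for all $b\in L$, and so
$$\Theta(x,y)-(x,y)=\sum(qa,a)\,\lambda(qb,x)\in\Delta .$$

Let $U_1=(U\oplus L^*)\cap\Delta^\perp$. Then $U_1\oplus L^*=U\oplus L^*$. The module $U_1$ is orthogonal to the non-singular summand $\Delta\oplus L^*$, so $U_1\oplus\Delta$ is also a system. By the last formula it is invariant under $\Theta$. We apply Lemma \ref{lem:complement} to the systems $U_1\oplus L^*$ and $U_1\oplus\Delta$, and then to their images under $\Theta$:
$$X_U\cong X^+_{U\oplus L^*}\cong X^+_{U_1\oplus\Delta}=X^+_{\Theta(U_1\oplus\Delta)}\cong X^+_{\Psi U\oplus\sigma L^*}.$$
Lemma \ref{lem:lagrangian}, applied to $X_{\Psi U}$, identifies the last manifold with $X_{\Psi U}$.
\end{proof}

\section{Self-equivalences of the symmetric complex}\label{sec:four}

We now find chain level conditions which make an isometry inessential. We need one computation which uses duality on the surface. For a module $G$, let $G[3]$ stand for a projective resolution of $G$ shifted to start in degree $3$.

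\begin{lemma}\label{lem:wedge}
If $G$ is $\bZ$-torsion-free, the natural map
$$(\textstyle\bigwedge^2_\bZ G)_\pi\to Q^6(G[3]),\qquad a\wedge b\mapsto(1+t)(a\otimes b),$$
is injective. If $G$ is $\Lambda$-free, it is bijective, and $Q^6(G[3])$ is the group of all $e\in G\otimes G$ with $e^\dagger=e$.
\end{lemma}

\begin{proof}
Let $\pi\times\bZ/2$ act on $\Gamma=G\otimes_\bZ G$, diagonally on the first factor of the group and by $t(a\otimes b)=-b\otimes a$ on the second. Then $\Gamma^{\bZ/2}=\bigwedge^2G$. Also $H^1(\bZ/2;\Gamma)\cong G/2G$, where $x\in G$ corresponds to the cocycle with value $x\otimes x$ at $t$. These statements are clear for free abelian groups and follow in general by taking direct limits.

The complex $G[3]\otimes G[3]$ is equivariantly quasi-isomorphic to $C_*(F;\Gamma)[6]$, and hence to $C^{2-*}(F;\Gamma)[6]$. So $Q^6(G[3])=H^2(\pi\times\bZ/2;\Gamma)$, and our map is the inflation in the exact sequence
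$$H^1(\pi\times\bZ/2;\Gamma)\to H^1(\bZ/2;\Gamma)^\pi\to H^2(\pi;\Gamma^{\bZ/2})\to H^2(\pi\times\bZ/2;\Gamma).$$
If $x$ is $\pi$-invariant mod $2$, then $\gamma\mapsto\frac12(1-\gamma)(x\otimes x)$ is a cocycle on $\pi\times\bZ/2$ with values in $\Gamma$, and its value at $t$ is $x\otimes x$. Thus the first map is onto and the inflation is injective.

For free $G$ the description of $Q^6$ follows from the definition. The map is then onto because every skew-hermitian matrix has the form $R-R^*$.
\end{proof}

Let $X$ be marked. After adding a contractible summand, we can represent $C(X)$ by a bounded projective complex $C$ for which $p\colon C\to T$ is onto. Let $i\colon D\to C$ be the inclusion of the kernel. Then $H_j(D)=0$ for $j\le2$ and $H_3(D)=A$. Put
$$\cF=\ker(p^\%\colon W^\%C\to W^\%T).$$
Fix a cycle $\varphi$ representing $\varphi_X$. Let $\cG$ be the monoid of chain equivalences $\Psi\colon C\to C$ with $p\Psi=p$ and $\Psi^\%\varphi_X=\varphi_X$ in $Q^6(C)$. Each $\Psi\in\cG$ induces an isometry $\Psi_*$ of $A$. We define
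$$o(\Psi)=[\Psi^\%\varphi-\varphi]\in H_6(\cF).$$

\begin{proposition}\label{prop:chain}
The invariant $o$ has the following properties.
\begin{enumerate}
\item It takes values in the image of $\bd\colon Q^7(T)\to H_6(\cF)$, and $o(\Psi\Psi')=o(\Psi)+o(\Psi')$. Every $\Psi\in\cG$ has a homotopy inverse $\Psi'\in\cG$ with $o(\Psi')=-o(\Psi)$.
\item If $o(\Psi)=0$, then $\Psi_*$ is inessential.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $\cF=\Hom_{\bZ[\bZ/2]}(W,D\otimes C+C\otimes D)$. Symmetrization gives a map of short exact sequences
$$\begin{array}{ccccc}
D\otimes D&\longrightarrow&D\otimes C&\longrightarrow&D\otimes T\\
\downarrow{\scriptstyle1+t}&&\downarrow{\scriptstyle1+t}&&\downarrow{\scriptstyle1+t}\\
W^\%D&\xrightarrow{\ j\ }&\cF&\longrightarrow&\Hom_{\bZ[\bZ/2]}(W,D\otimes T\oplus T\otimes D).
\end{array}$$
The right hand map is a quasi-isomorphism, since $t$ interchanges the two summands.

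Write $\Psi=1+i\delta$ with $\delta\colon C\to D$, and let $x=(\delta\otimes1)\varphi_0\in H_6(D\otimes C)$. The pair $((\delta\otimes1)\varphi,(1\otimes\delta)\varphi)$ is a cycle in $\Hom_{\bZ[\bZ/2]}(W,D\otimes C\oplus C\otimes D)$. The homology class of such a cycle is determined by the $D\otimes C$ part of its zeroth component. Expanding $\Psi\otimes\Psi-1$ therefore gives
\begin{equation}\label{eq:o}
o(\Psi)=(1+t)x+j\,\delta^\%\varphi .
\end{equation}
In particular $o(\Psi)$ depends only on the homotopy class of $\delta\colon C\to D$.

(1) The class $o(\Psi)$ maps to zero in $Q^6(C)$, so it lies in the image of $\bd$. We have $o(\Psi\Psi')=\Psi^\%o(\Psi')+o(\Psi)$. Since $\Psi$ covers the identity of $T$, it fixes the image of $\bd$, which proves additivity. Since $p$ is split surjective in each degree, $\Psi$ has an inverse over $T$ up to homotopies with values in $D$. Additivity and \eqref{eq:o} give the last assertion.

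(2) The diagram gives an exact Mayer--Vietoris sequence
$$H_6(D\otimes D)\to H_6(D\otimes C)\oplus Q^6(D)\to H_6(\cF).$$
By \eqref{eq:o} there is a class $\xi\in H_6(D\otimes D)=A\otimes A$ with
\begin{equation}\label{eq:xi}
(1\otimes i)\xi=x\qquad\text{and}\qquad(1+t)\xi+\delta^\%\varphi=0\ \text{ in }Q^6(D).
\end{equation}

Choose a free module $L$ and a chain map $q\colon L[3]\to D$ which is onto $H_3(D)=A$. Lift $\xi$ to $\eta=\sum a\otimes b\in L\otimes L$. By \eqref{eq:PD} there is a map $\epsilon\colon C\to L[3]$ with $(\epsilon\otimes1)\varphi_0=(1\otimes iq)\eta$. On $H_3$ it is $y\mapsto\sum a\,\lambda(qb,y)$. By \eqref{eq:PD} and the first equation of \eqref{eq:xi}, we have $q\epsilon\simeq\delta$. Hence
\begin{equation}\label{eq:psi}
\Psi_*(y)=y+\sum qa\,\lambda(qb,y).
\end{equation}
In $Q^6(L[3])\subset L\otimes L$ we compute
$$\epsilon^\%\varphi=(1\otimes\epsilon iq)\eta=\sum a\otimes a'\lambda(qb',qb)=\eta\eta^\dagger,$$
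where the sum runs over pairs of terms $a\otimes b$ and $a'\otimes b'$ of $\eta$. The second equation of \eqref{eq:xi} now says that
$$e=\eta+\eta^\dagger+\eta\eta^\dagger\in Q^6(L[3])$$
maps to zero in $Q^6(D)$.

Let $G$ be the quotient of $A$ by its $\bZ$-torsion, and let $L_0=\ker(L\to G)$. Then $L_0$ lies in the radical of $q^*\lambda$. The map $L[3]\to G[3]$ factors through $D$ up to homotopy, so $e$ vanishes in $Q^6(G[3])$. By Lemma \ref{lem:wedge}, $e$ lies in the kernel of $(\bigwedge^2L)_\pi\to(\bigwedge^2G)_\pi$. This means that
$$e=\rho+\rho^\dagger,\qquad\text{where }\rho=\sum a''\otimes b''\text{ with all }b''\in L_0 .$$
For every $\theta\in L\otimes L$ we have $\rho\theta=0$ and $\theta\rho^\dagger=0$. Therefore $\zeta=\eta-\rho$ satisfies $\zeta+\zeta^\dagger+\zeta\zeta^\dagger=0$, and \eqref{eq:psi} remains true with $\zeta$ in place of $\eta$. Finally, replace $L$ by a finitely generated free summand which contains the terms of $\zeta$.
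\end{proof}

\section{The proof of Theorem A}

A marked diffeomorphism transports the twisted spin structure and induces a chain equivalence as in Condition \ref{three}. So the conditions are necessary.

Suppose that Conditions \ref{two} and \ref{three} hold. Then $\chi(N)=\chi(N')$, and Theorem \ref{thm:kreck} lets us write
$$X=N\#k(S^3\times S^3)=N'\#k(S^3\times S^3)$$
as marked manifolds. Let $U$ and $U'$ be the standard lagrangians in the two hyperbolic summands of $A(X)$, so that $X_U\cong N$ and $X_{U'}\cong N'$. The collapse maps give splittings of symmetric complexes
$$C(N)\oplus\bH^k[3]\simeq C(X)\simeq C(N')\oplus\bH^k[3]$$
(see \cite[II, Proposition 2.2]{ranicki}). In each of them $p$ factors through the first summand up to homotopy. Thus $h\oplus1$ defines a self-equivalence $\Psi$ of $C$ which preserves $\varphi_X$ and satisfies $p\Psi\simeq p$ and $\Psi_*U=U'$. Lifting the homotopy through the surjection $p$, we arrange that $p\Psi=p$. Then $\Psi\in\cG$.

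Under the hypothesis of part (1), Lemma \ref{lem:Q7} and Proposition \ref{prop:chain}(1) give $o(\Psi)=0$. So $\Psi_*$ is inessential, and Proposition \ref{prop:geometric} gives $N\cong X_U\cong X_{U'}\cong N'$.

For part (2), take finitely many manifolds $N_1,\dots,N_m$ which satisfy the conditions with respect to $N$. Using one $k$ for all of them, we obtain $\Psi_j\in\cG$ with $N_j\cong X_{\Psi_{j*}U}$. Suppose that $o(\Psi_i)=o(\Psi_j)$, and let $\Psi_i'$ be the homotopy inverse from Proposition \ref{prop:chain}(1). Then $o(\Psi_j\Psi_i')=0$, so an inessential isometry carries $\Psi_{i*}U$ to $\Psi_{j*}U$, and $N_i\cong N_j$. There are therefore at most $|Q^7(T)|$ classes, and Lemma \ref{lem:Q7} gives the bound.

For part (3), Condition \ref{two} gives $I(N')=I(N)$. By Lemma \ref{lem:fg}(2) and the isometry, $\chi(N)=\chi(N')$. We form $X$ as above, with $k$ so large that $A(X)$ is free. The given isometry, extended by the identity of $\bH^k$, is an isometry $\Psi$ of $A(X)$ with $\Psi U=U'$. As the form is non-singular, $A(X)\otimes A(X)$ is the endomorphism ring of $A(X)$. So $\zeta=\Psi-1$ satisfies Definition \ref{def:small} with $L=A(X)$, and Proposition \ref{prop:geometric} applies again. \qed

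\section{The bordism groups}\label{sec:bordism}

From now on $H$ is free abelian of finite rank. The fibre of $B\to F$ is a space $B_0$, with bordism groups $\Omega_j(K,w)$. In the smooth category Hambleton and Kreck \cite[\S3]{HK} prove that $\Omega_5(K,w)=0$. They also prove that the fundamental class, the signature and the dual of $p_1$ give injections
$$\Omega_4(K,w)\to\bZ\oplus H_4(K),\qquad\Omega_6(K,w)\to H_6(K)\oplus H_2(K).$$
The group $\Omega_5(K,w)$ also vanishes topologically. Indeed, each class contains a simply connected $5$-manifold, which is smoothable because its fourth cohomology vanishes \cite{KS}.

\begin{proposition}\label{prop:bordism}
In either category there is an exact sequence
$$0\to\Omega_6(K,w)_\pi\to\Omega_6(P,w)\to\Omega_4(K,w)^\pi\to0,$$
in which the second map sends $[N]$ to $[\Sigma]$. In the smooth category $\Omega_6(P,w)$ is torsion-free if $\pi$ acts trivially on $H$.
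\end{proposition}

\begin{proof}
The spectral sequence $H_i(F;\Omega_j(K,w))\Rightarrow\Omega_{i+j}(P,w)$ has three columns, and its row $j=5$ is zero. This gives the exact sequence. The two injections above are equivariant, so for the trivial action both outer terms are torsion-free.
\end{proof}

Together with Theorem B, this shows that the smooth fibred classes with a given form $I$, if there are any, form a coset of $\Omega_6(K,w)_\pi$. The next lemma shows that their signature condition is automatic. Its first step is Novikov's codimension one argument \cite{novikov}.

\begin{lemma}\label{lem:signature}
If $N$ is marked and $A(N)=0$, then $\sign\Sigma=\sign I(N)$.
\end{lemma}

\begin{proof}
We use real coefficients. Give $F$ a metric of constant curvature, and make $u$ transverse to a simple closed geodesic and to a point on it. Lifting, we obtain $\Sigma\subset Z\subset\wt N$, where $\Sigma$ cuts the $5$-manifold $Z$ into halves $Z_\pm$, and $Z$ cuts $\wt N$ into halves $N_\pm$.

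For $Y\supset\Sigma$, let $S(Y)$ be the image of $H^2(Y)\to H^2(\Sigma)$. Its orthogonal complement is Poincar\'e dual to the kernel of $H_2(\Sigma)\to H_2(Y)$. We use two facts of linear algebra. A sum of two isotropic subspaces has signature zero. Every subspace $S\subset H^2(\Sigma)$ satisfies $\sign\Sigma=\sign S+\sign S^\perp$.

The spaces $S(Z_\pm)^\perp$ are isotropic, because cycles in $\Sigma$ which bound on the same side have intersection number zero. By Mayer--Vietoris, $S(Z)=S(Z_+)\cap S(Z_-)$. Hence $S(Z)^\perp$ has signature zero, and $\sign\Sigma=\sign S(Z)$.

Since $H^3(\wt N)=0$, we have $S(Z)=S(N_+)+S(N_-)$. Both summands contain $S(\wt N)$, which by Lemma \ref{lem:fg}(1) carries the non-singular form $I(N)$ of rank $r$. Write $S(N_\pm)=S(\wt N)\perp R_\pm$. It remains to show that $R_\pm$ are isotropic.

As $H_2(\Sigma)$ is finite dimensional, there is a compact $Y$ with $\Sigma\subset Y\subset\wt N$ and $S(Y)=S(\wt N)$. A half-plane contains arbitrarily large discs, so some covering translation $g$ moves $Y$ into $N_+$. The cycles $\Sigma$ and $g\Sigma$ are homologous in $N_+$. Hence the form $\la x\cup y,[\Sigma]\ra$ on $H^2(N_+)$ factors through the image of $H^2(gY)\to H^2(g\Sigma)$, and has rank at most $r$. So it vanishes on $R_+$. The same argument applies to $R_-$.
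\end{proof}

\section{The proof of Theorem B}

We use the following results on closed simply connected topological $4$-manifolds $M$. They are classified by the intersection form and the Kirby--Siebenmann invariant, the latter being determined by the form in the even case and arbitrary in the odd case. Isometries are realized by homeomorphisms \cite{freedman}, \cite{FQ}. An orientation preserving homeomorphism which is the identity on $H_2(M)$ is isotopic to the identity. Finally, a homeomorphism of $M\times I$ which fixes $M\times0$ is isotopic to the identity relative to $M\times0$. The last two statements are due to Perron \cite{perron} and Quinn \cite{quinn}; see \cite{GGHKP} for a correction to Quinn's proof.

\begin{proposition}\label{prop:bundle}
Let $z\in\Omega_6(P,w)$ be a topological bordism class with $I$ unimodular and $\sign\Sigma=\sign I$. Then $z$ is represented by the marked total space of a topological bundle over $F$ with simply connected fibre.
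\end{proposition}

\begin{proof}
We first construct the fibre. By surgery on $\Sigma$ we make $\Sigma\to B_0$ $2$-connected. The form $(V,I)$ is then an orthogonal summand of $H^2(\Sigma)$, and its complement is Poincar\'e dual to the kernel of $H_2(\Sigma)\to H$. This complement is unimodular of signature zero. It is even because $w_2(\Sigma)$ comes from $K$, and so it is hyperbolic. By Freedman's theorem $\Sigma=M\#j(S^2\times S^2)$, with the kernel carried by the second summand. Surgery on $j$ of these $2$-spheres gives a $B_0$-bordism from $\Sigma$ to $M$, and $H_2(M)\cong H$.

Write $F=F_0\cup D^2$, where $F_0$ is homotopy equivalent to a wedge of circles. The action of $\pi$ on $H$ preserves $I$, by Proposition \ref{prop:bordism}. Realizing free generators by homeomorphisms, we obtain an $M$-bundle $E_0\to F_0$ with this monodromy. Maps $M\to K$ are determined by their effect on $H_2$, so $M\to K$ extends to a map $E_0\to P$ over $F_0$. This map pulls $w$ back to $w_2(E_0)$, because $H^2(E_0;\bZ/2)\to H^2(M;\bZ/2)$ is injective. Thus $E_0$ has a $B$-structure. As $H^1(M;\bZ/2)=0$, it restricts to the given structure on $M$.

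The monodromy around $\bd F_0$ acts trivially on $H$. Hence $\bd E_0=M\times S^1$ as a bundle. This boundary lies over $D^2$, so it is a $B_0$-manifold. Since $\Omega_5(K,w)=0$, we can close up $E_0$ by a $B_0$-manifold $Y$. The classes $z$ and $[E_0\cup Y]$ have the same image in $\Omega_4(K,w)$. By Proposition \ref{prop:bordism} we can make them equal by adding a closed $B_0$-manifold to $Y$.

Next we do surgery in the interior of $Y$ to make $Y\to B_0$ $3$-connected. We regard $Y$ as a relative cobordism between the two halves $M\times I$ of its boundary. Then $H_j(Y,M)=0$ for $j\le2$, and by duality also for $j\ge4$. The group $H_3(Y)\cong H_3(Y,M)$ is free, with a unimodular skew-symmetric intersection form. As in Section \ref{sec:three}, we do surgery on half of a symplectic basis. This preserves the $B_0$-bordism class and turns $Y$ into an $h$-cobordism.

It follows that $Y$ is homeomorphic to $M\times I\times I$, by a homeomorphism which is standard on three sides. On the fourth side it is a homeomorphism $\psi$ of $M\times I$ fixing both ends. An isotopy from $\psi$ to the identity relative to $M\times0$ restricts on $M\times1$ to a loop of homeomorphisms of $M$. Using this loop, we see that $\psi$ is isotopic relative to both ends to a level preserving homeomorphism.

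So $E=E_0\cup Y$ is obtained by attaching $M\times D^2$ to $E_0$ fibrewise, and it is an $M$-bundle over $F$. The map $E\to P$ is an isomorphism on $\pi_1$ and $\pi_2$, hence a marking. The composite $E\to P\to F$ agrees with the bundle projection on $\pi_1$, so the two are homotopic.
\end{proof}

We can now prove Theorem B. Clearly (a) implies (b) and (c). If (b) holds, then $A(N)$ is a quotient of $\pi_3(N)$, and Lemma \ref{lem:fg}(1) gives $A(N)=0$. If (c) holds, then $A(N)$ is stably free of rank zero by Lemma \ref{lem:fg}(2), and again $A(N)=0$. In both cases $H$ is free and $I(N)$ is unimodular.

By Lemma \ref{lem:signature} and Proposition \ref{prop:bundle}, the topological bordism class of $N$ contains a bundle $E$. Since $A(E)=A(N)=0$, Theorem A(3) gives a marked homeomorphism $N\to E$. This proves (a).

It remains to prove the classification. A fibred manifold satisfies the two conditions on its bordism class by Lemmas \ref{lem:fg} and \ref{lem:signature}, and it is unique in its class by Theorem A(3). Existence in the topological category is Proposition \ref{prop:bundle}.

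In the smooth category, represent the given class by a marked manifold $N$, using surgery below the middle dimension. Its topological class contains a bundle $E$. By Theorem \ref{thm:kreck}, the smooth manifold $X=N\#k(S^3\times S^3)$ is homeomorphic to $E\#k'(S^3\times S^3)$ for some $k$ and $k'$. Let $U\subset A(X)$ be the standard lagrangian of the latter, and perform the surgery on $U$ smoothly. The result $X_U$ is smooth and lies in the given class. By Lemma \ref{lem:complement} it is homeomorphic to $E$ as a marked manifold, so it is fibred. \qed

\end{document}
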